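\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\operatorname{P}}
\newcommand{\BB}{\mathbb}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent {\it Proof. }}
\newcommand{\qed}{\nopagebreak $\qquad$ $\square$ \vskip5pt}

\begin{document}

\title{\bf Cauchy Integrals and Separation of the Series for Real Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine separated the series in $L^2(SL(2,\BB R))$ by integrals of
Cauchy type and found the Plancherel density in the jump of one such integral.
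Neretin later computed the projectors onto the series of $U(p,q)$.
We solve the separation problem for the group of real points of an arbitrary
connected reductive group. The projector onto the series attached to a Cartan
subgroup is a finite sum of horospherical integrals, each followed by a
differential operator and a Cauchy integral along simple real coroots.
All coefficients are given in closed form, and the discrete series constants
do not enter. The main ingredient is an identity of rational functions summed
over the involutions of a Weyl group. One more Cauchy integral splits each
series according to Weyl chambers.
\end{abstract}

\section{Introduction}

In 1977, a year after Harish-Chandra published the last part of his proof of
the Plancherel formula, Gelfand and Gindikin \cite{GG} raised the problem of
separation of the series. For a real reductive group $G$, the space $L^2(G)$
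is a finite orthogonal sum of series, one for each conjugacy class of Cartan
subgroups $H$. The projectors $\P_H$ onto these summands are defined
spectrally, and one wants to express them by explicit operations on functions
on $G$.

Gelfand and Gindikin treated $SL(2,\BB R)$. Ol'shanskii's semigroups \cite{Ol}
made it possible to split off the holomorphic discrete series of groups of
Hermitian type, and Gindikin \cite{Gi} and Molchanov \cite{Mo} solved the
analogous problem for hyperboloids. Frenkel and Libine \cite{FL} realized
$SL(2,\BB R)$ inside the split quaternions and separated its series by the
Cauchy-Fueter and Poisson integrals. They also showed that the operator
$\operatorname{Pl}$ with kernel
\begin{equation} \label{FL-kernel}
\frac1{\pi^2} \biggl( \frac1{\det(X-W)+i0} - \frac1{\det(X-W)-i0} \biggr)
\end{equation}
annihilates the discrete series and divides the continuous series by the
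Plancherel density. In higher rank, Neretin computed all the projectors for
$U(p,q)$ \cite{N1} by summing Hirai's character formulas, and treated
$GL(n,\BB C)/GL(n,\BB R)$ in \cite{N2}. In the survey \cite{N3} he suggests
that a summation of characters should be possible for every semisimple group.
To our knowledge this has not been carried out, and \cite{N1} is the closest
predecessor of the present work.

Here $G$ is the group of real points of any connected reductive algebraic
group. The higher rank counterpart of (\ref{FL-kernel}) is the horospherical
integral $f^Q$ attached to a parabolic subgroup $Q$, which is a function on
the Levi factor of $Q$. Let ${\cal R}_Qf$ be the result of applying to $f^Q$
the central differential operator whose symbol is, up to a constant, the
product of the roots in the nilradical of $Q$, and put $f_x(g)=f(gx)$.
Our main result (Theorem \ref{main}) is the formula
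\begin{equation} \label{intro-main}
(\P_Hf)(x) = \sum_J \frac{c(H,J)}{(2\pi i)^r} \int_{(\BB R^\times)^r}
({\cal R}_Qf_x) \bigl( \beta_1^\vee(s_1) \cdots \beta_r^\vee(s_r) \bigr)
\prod_{j=1}^r \frac{(\sgn s_j)^{m_j-1}\,ds_j}{s_j-1-i0}.
\end{equation}
The sum runs over the classes of Cartan subgroups $J$ of the Levi subgroup
attached to $H$, the parabolic subgroup $Q$ is attached to $J$, and the
$\beta_j$ are linearly independent real roots of $J$. The coefficient $c(H,J)$
is a signed ratio of orders of Weyl groups, and the integers $m_j$ are read off
from the root system. For $SL(2,\BB R)$, formula (\ref{intro-main}) turns the
operator of Frenkel and Libine into an exact projector:
\begin{equation} \label{intro-SL2}
(\P_{cont}f)(W) = \frac1{4\pi i} \int_{\BB R^\times}
\frac{|s| \cdot (\operatorname{Pl}f)(sW)}{(s-1-i0)^2}\,ds,
\qquad W \in SL(2,\BB R).
\end{equation}
We also split each series according to the Weyl chamber of the Harish-Chandra
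parameter (Theorem \ref{chambers}), which extends the separation of the
holomorphic and antiholomorphic discrete series in \cite{FL}. We do not treat
nonlinear groups or the symmetric spaces $G_{\BB C}/G_{\BB R}$.

A direct summation of characters involves the discrete series constants on all
Cartan subgroups. We avoid them by computing the action of each term of
(\ref{intro-main}) on each series. The cancellation of the unwanted series then
becomes an identity for root systems (Theorem \ref{identity}), which we prove
by taking residues. This identity is akin to those of Herb's theory of
two-structures \cite{He, EMR}. Two devices in its proof are borrowed: the
division of one skew function by another, as in \cite{Ma}, and the additivity
of functions of cones under subdivision of a wall, which Goresky, Kottwitz and
MacPherson \cite{GKM} used for the stable discrete series constants.

Section 2 fixes notation and states the Plancherel formula. Section 3 contains
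the identities for root systems and can be read on its own. In Section 4 we
obtain the discrete series projector. In Section 5 we deduce the formula for
every series, give examples and carry out the finer separation.

\section{Harmonic Analysis on Real Reductive Groups}

\subsection{Cartan Subgroups and Real Roots}

Let $G$ be the group of real points of a connected reductive group over
$\BB R$. Fix a Cartan involution $\theta$ with fixed group $K$, and a symmetric
form $\langle\:,\:\rangle$ on $\mathfrak g$, invariant under $G$ and $\theta$,
such that $-\langle X,\theta X\rangle$ is positive definite. Cartan subgroups
and Levi subgroups (including $G$) are taken $\theta$-stable and carry the Haar
measures defined by this Euclidean structure. For a Levi subgroup $L$, let
$\fa_L$ be the split part of the center of $\mathfrak l$ and
$W(G,L)=N_G(L)/L$.

Let $H$ be a Cartan subgroup, and let $\mathfrak h = \mathfrak t \oplus \fa_H$
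be the decomposition into compact and split parts. A root is {\em real} if it
vanishes on $\mathfrak t$, {\em imaginary} if it vanishes on $\fa_H$, and
{\em complex} otherwise. The real roots form a root system $R_H$, whose Weyl
group $W(R_H)$ is realized in $N_K(H)$. The Levi subgroups $L_H=Z_G(\fa_H)$ are
called {\em cuspidal}, and $H \mapsto L_H$ is a bijection on conjugacy classes.
For $\alpha \in R_H$ we regard $\alpha^\vee$ both as an element of $\fa_H$ and
as a homomorphism from $\BB R^\times$ to the center of $L_H$. We count the
identity among the involutions of a group.

\begin{lem} \label{involutions}
The cuspidal Levi subgroups $L \supset H$ correspond bijectively to the
involutions $w \in W(R_H)$, in such a way that $\fa_L$ is the fixed space of
$w$ in $\fa_H$. If $L=L_J$, then $R_J$ is identified with
$\{\alpha \in R_H;\: w\alpha=\alpha\}$, with the same coroots.
\end{lem}

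\pf
Recall from \cite[Chapter VI]{K2} that the Cayley transform in a real root
$\alpha$ replaces $\fa_H$ by $\fa_H \cap \ker\alpha$ and $R_H$ by its subsystem
orthogonal to $\alpha$, and that a Cartan subgroup without real roots is
maximally compact. The involutions of $W(R_H)$ are the products of reflections
in mutually orthogonal roots. Hence the fixed space of an involution is $\fa_J$
for some $J$. Conversely, if $L$ is cuspidal, Cayley transforms inside $L$ lead
from $H$ to a Cartan subgroup with split part $\fa_L$, and the product of the
corresponding reflections has fixed space $\fa_L$. Finally, $H$ and $J$ are
conjugate in the complexification of $L$, which centralizes $\fa_L$. This
identifies $R_J$ with the roots of $H$ whose coroots lie in $\fa_L$.
\qed

Write $\Lambda(R)$ for the coroot lattice of a root system $R$. The complex
roots of $H$ fall into quadruples $\{\pm\delta,\pm\bar\delta\}$. We define a
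$W(R_H)$-invariant character of $\Lambda(R_H)$ by
$$
\kappa_H(\gamma) = \prod_{\text{quadruples}} (-1)^{\delta(\gamma)}.
$$
For $\alpha \in R_H$ put $\rho_\alpha = \frac14 \sum |\delta(\alpha^\vee)|$,
where $\delta$ runs over the roots vanishing on $\fa_H \cap \ker\alpha$.

\begin{lem} \label{kappa-H}
We have $\kappa_H(\alpha^\vee) = (-1)^{\rho_\alpha-1}$. This sign does not
change if $G$ is replaced by a Levi subgroup $L \supset H$ having $\alpha$ as
a root.
\end{lem}

\pf
The reflection $s_\alpha$ permutes the quadruples and preserves
$|\delta(\alpha^\vee)|$. If it fixes a quadruple, then $\delta(\alpha^\vee)=0$
or $\delta|_{\fa_H}$ is proportional to $\alpha$. So only the quadruples with
$\delta|_{\fa_H}$ proportional to $\alpha$ matter, and for them
$\sum|\delta(\alpha^\vee)| = \rho_\alpha-1$. They consist of roots of $L$.
\qed

\subsection{The Plancherel Formula}

For $f \in {\cal C}_c^\infty(G)$ put $f_x(g)=f(gx)$ and
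$\hat f(\pi) = \tr \int_G f(g)\pi(g^{-1})\,dg$. Let $X_H$ be the discrete
series of $L_H$, that is, the set of its irreducible unitary representations
that are square integrable modulo the center. Let $d\sigma$ be the restriction
to $X_H$ of the Plancherel measure of $L_H$. For $\sigma \in X_H$, denote by
$\omega_\sigma$ its central character, by $\pi_\sigma$ the unitarily induced
representation of $G$, and by $\lambda_\sigma = \lambda_0+i\nu$ its
infinitesimal character, where $\lambda_0 \in i\mathfrak t^*$ and
$\nu \in \fa_H^*$.

\begin{thm}[Harish-Chandra \cite{HC3}] \label{Plancherel}
For $f \in {\cal C}_c^\infty(G)$ we have $f(1)=\sum_H E_H(f)$, where $H$ runs
over the conjugacy classes of Cartan subgroups and
$$
E_H(f) = \frac1{|W(G,L_H)|} \int_{X_H} \hat f(\pi_\sigma)\,\mu^G(\sigma)\,d\sigma,
$$
$$
\mu^G(\sigma) = \prod_{\substack{\alpha>0 \\ \text{not imaginary}}}
\frac{|\langle\lambda_\sigma,\alpha\rangle|}{2\pi} \cdot
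\prod_{\alpha \in R_H^+} \biggl| \frac{\sinh \pi\nu(\alpha^\vee)}
{\cosh \pi\nu(\alpha^\vee) - (-1)^{\rho_\alpha}\omega_\sigma(\alpha^\vee(-1))}
\biggr|.
$$
The integrals converge absolutely, even after the insertion of a polynomial in
$\|\lambda_\sigma\|$. The orthogonal projector of $L^2(G)$ onto the $H$-series
is given by $(\P_Hf)(x)=E_H(f_x)$.
\end{thm}

For the explicit density see also \cite[Chapter XIII]{K1} and \cite{HW}, and
for the normalization of measures see \cite{DV} and \cite[Section 3]{A}. The
group $W(R_H)$ acts on $X_H$ and preserves $d\sigma$, $\mu^G(\sigma)$ and
$\hat f(\pi_\sigma)$.

To $\sigma$ we attach, $W(R_H)$-equivariantly, a homomorphism
$y=y^\sigma: \Lambda(R_H) \to \BB C^\times$:
\begin{equation} \label{y}
y(\gamma) = \kappa_H(\gamma)\,\omega_\sigma(\gamma(-1))\,e^{\pi\nu(\gamma)},
\qquad y_\alpha = y(\alpha^\vee), \qquad
\tau_\alpha = \frac{y_\alpha-1}{y_\alpha+1}.
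\end{equation}
By Lemma \ref{kappa-H}, $\tau_\alpha$ is the fraction in the second product of
Theorem \ref{Plancherel}. It has the same sign as $\nu(\alpha^\vee)$.

\subsection{Horospherical Integrals and the Plancherel Measure}

Let $P=LN$ be a parabolic subgroup. Give $K$ volume one, normalize $dn$ by
$\int_G f\,dg = \int f(lnk)\,dl\,dn\,dk$, and put
$$
f^P(l) = \bigl|\det \operatorname{Ad}(l)|_{\fn}\bigr|^{1/2}
\int_K\int_N f(klnk^{-1})\,dn\,dk, \qquad l \in L.
$$
Then $f^P \in {\cal C}_c^\infty(L)$, and the formula for induced characters
reads $\hat f(\operatorname{Ind}_P^G\pi) = \widehat{f^P}(\pi)$. The polynomial
$$
p_P(\lambda) = \prod_{\alpha \text{ in } \fn}
\frac{\langle\lambda,\alpha\rangle}{2\pi i}
$$
is invariant under the complex Weyl group of $L$. Let $z_P$ be the central
element of ${\cal U}(\mathfrak l_{\BB C})$ acting by $p_P(\lambda)$ in
infinitesimal character $\lambda$. We view it as a left-invariant differential
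operator and set
$$
{\cal R}_Pf = z_P f^P.
$$
The map $f \mapsto f^P$ is transitive and intertwines central differential
operators through the Harish-Chandra homomorphism. Hence
\begin{equation} \label{transitive}
{\cal R}_Q = {\cal R}_{Q \cap L} \circ {\cal R}_P
\qquad \text{for parabolic subgroups $Q \subset P$.}
\end{equation}
Theorem \ref{Plancherel}, applied on $L$ to a translate of $f^P$, has the
following well-known consequence.

\begin{prop} \label{Pl}
If $a$ is central in $L$, then
$$
f^P(a) = \sum_{H} \frac1{|W(L,L_H)|} \int_{X_H}
\hat f(\pi_\sigma)\,\omega_\sigma(a)\,\mu^L(\sigma)\,d\sigma,
$$
where $H$ runs over the $L$-conjugacy classes of Cartan subgroups of $L$. The
same formula with an additional factor $p_P(\lambda_\sigma)$ gives
$({\cal R}_Pf)(a)$.
\end{prop}

Thus for $L=L_H$ the operator sending $f$ to $x \mapsto (f_x)^P(a)$ acts on the
$H$-series by $\sum_{w \in W(G,L)} \omega_{w\sigma}(a)/\mu^G(\sigma)$. As we
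will see in Subsection \ref{examples}, for $SL(2,\BB R)$ this is the inverse
Plancherel density found in \cite{FL}. In higher rank the operator also acts
on the other series coming from $L$, through the ratio $\mu^L/\mu^G$.

\begin{lem} \label{ratio}
For $H \subset L$ and almost all $\sigma \in X_H$,
$$
\mu^G(\sigma) = \mu^L(\sigma)\,p_P(\lambda_\sigma)
\prod_{\alpha \in R_H,\ \alpha \text{ in } \fn} \tau_\alpha.
$$
\end{lem}

\pf
By Lemma \ref{kappa-H} both sides have the same absolute value. No root in
$\fn$ is imaginary. The complex roots in $\fn$ come in pairs
$\delta,\bar\delta$, which contribute complex conjugate factors to $p_P$. A
real root $\alpha$ contributes $\langle\nu,\alpha\rangle/2\pi$, which has the
sign of $\tau_\alpha$. So the right side is nonnegative.
\qed

\section{Identities for Root Systems}

\subsection{Expansion of the Plancherel Density}

Let $R$ be a reduced root system spanning a real vector space $V$, with Weyl
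group $W$ and a fixed positive system $R^+$. Subsystems inherit their positive
systems from $R^+$. For a base $\Delta$, let $\sgn\Delta$ be the determinant of
the element of $W$ that takes the base of $R^+$ to $\Delta$. For $y$ in the
torus $\BB T = \Hom(\Lambda(R),\BB C^\times)$ define $y_\alpha$ and
$\tau_\alpha$ as in (\ref{y}), and put
$$
\Pi_R(y) = \prod_{\alpha \in R^+} \tau_\alpha.
$$
Since $\tau_{-\alpha}=-\tau_\alpha$, this function is skew under $W$. Let
$\tilde\Lambda(R)$ be the coweight lattice, so that
$\tilde{\BB T} = \Hom(\tilde\Lambda(R),\BB C^\times)$ is a finite cover of
$\BB T$. In either torus, the hypersurfaces $y_\alpha=\pm1$, $\alpha \in R^+$,
have no common components.

Through every point $y^0$ of either torus passes the curve
\begin{equation} \label{curve}
y(\gamma) = y^0(\gamma)\,t^{2\rho(\gamma)}, \qquad t \in \BB C^\times,
\end{equation}
where $2\rho$ is the sum of the positive roots. A regular function restricts to
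a Laurent polynomial in $t$. If this restriction is bounded near $0$ and
$\infty$, the value at $y^0$ equals the limit as $t \to \infty$.

\begin{lem} \label{expansion}
Let $\Delta$ be the base of $R^+$, and let
$\gamma = \sum_{\beta \in \Delta} c_\beta\beta^\vee \in \tilde\Lambda(R)$ with
$0 \le c_\beta<1$. Then on $\tilde{\BB T}$
$$
\sum_{w \in W} \det(w)\,\frac{y(-w\gamma)}{\prod_{\beta \in w\Delta}(1+y_\beta^{-1})}
= \begin{cases} \Pi_R(y) & \text{if $\gamma=0$;} \\
0 & \text{if $\gamma \ne 0$.} \end{cases}
$$
\end{lem}

\pf
The left side $A$ has at most simple poles, all on the hypersurfaces
$y_\alpha=-1$. It is skew, so it vanishes on $y_\alpha=1$, which $s_\alpha$
fixes pointwise. Hence $A/\Pi_R$ is regular. The $w$-th term of $A$ has absolute
value $\prod_{\beta \in \Delta} |y_{w\beta}|^{-c_\beta}/|1+y_{w\beta}^{-1}|$.
On a curve (\ref{curve}) this is bounded near both ends, where
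$|\Pi_R| \to 1$. As $t \to \infty$ we have $\Pi_R \to 1$, and every term tends
to $0$ except the one with $w=1$ and $\gamma=0$, which tends to $1$.
\qed

\subsection{Cuspidal Root Systems}

We call $R$ {\em cuspidal} if $-1 \in W$, and assume this for the rest of the
section. The components of $R$ are then of types $A_1$, $B_n$, $C_n$, $D_{2n}$,
$E_7$, $E_8$, $F_4$, $G_2$, and
$$
q(R) = \tfrac12 \bigl( |R^+| + \dim V \bigr)
$$
is an integer. For an involution $w \in W$ put
$R^{w} = \{\alpha \in R;\: w\alpha=\alpha\}$. The pointwise stabilizer of a
subspace is generated by reflections. Therefore $R^w$ and $R^{-w}$ span the two
eigenspaces of $w$ and are cuspidal. We write $R_\alpha = R^{s_\alpha}$ for the
system of roots orthogonal to $\alpha$. Its Weyl group is the stabilizer of
$\alpha$ in $W$.

Define a $W$-invariant sign on $R$ by
$$
e^R_\alpha = (-1)^{h_\alpha}, \qquad
h_\alpha = \frac14 \sum_{\delta \in R} |\delta(\alpha^\vee)|.
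$$
If $\alpha^\vee$ is dominant, then $h_\alpha = \rho(\alpha^\vee)$. For a short
root, or a root of a simply laced component, this is the Coxeter number minus
one, which is odd. For a long root of $B_n$, $C_n$, $F_4$, $G_2$ it equals
$2n-2$, $n$, $8$, $3$ respectively. Thus
\begin{equation} \label{e-list}
e^R_\alpha=1 \quad \Longleftrightarrow \quad
\text{$\alpha$ is long in a component $B_n$ ($n \ge 2$), $C_{2n}$ or $F_4$.}
\end{equation}

The roots outside $R^w \cup R^{-w}$ fall into {\em $w$-quadruples}
$\{\pm\delta,\pm w\delta\}$. Taking products over these quadruples, we define
$$
\eta_R(w) = \prod \sgn(\delta)\sgn(w\delta), \qquad
\kappa^R_w(\gamma) = \prod (-1)^{\delta(\gamma)}, \quad \gamma \in \Lambda(R^w).
$$
It is immediate from the definition of $h_\beta$ that
\begin{equation} \label{kappa-e}
\kappa^R_w(\beta^\vee) = e^R_\beta\,e^{R^w}_\beta, \qquad \beta \in R^w.
\end{equation}

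\begin{lem} \label{rank2}
Let $\alpha,\beta$ be orthogonal roots and $R'$ the set of roots in their span.
Then $\kappa^R_{s_\alpha}(\beta^\vee)=-1$ if and only if $R'$ is of type $B_2$
and $\alpha,\beta$ are long. In particular, this sign depends only on
$(R',\alpha,\beta)$.
\end{lem}

\pf
The reflection $s_\beta$ permutes the $s_\alpha$-quadruples and preserves
$|\delta(\beta^\vee)|$. If it fixes one, then $\delta(\beta^\vee)=0$ or
$\delta \in R'$. So we may replace $R$ by $R'$. By (\ref{kappa-e}) the sign is
then $-e^{R'}_\beta$, and (\ref{e-list}) applies.
\qed

Now we introduce
$$
F_R(y) = \sum_{\text{bases } \Delta} \sgn\Delta
\prod_{\beta \in \Delta} \frac1{1-e^R_\beta\,y_\beta^{-1}},
$$
with $F_\varnothing=\Pi_\varnothing=1$. For an involution $w$ we put
\begin{equation} \label{T}
T_w(y) = (-1)^{q(R^w)}\,\frac{F_{R^w}(\kappa^R_w y)}{\Pi_{R^w}(y)}
\prod_{\text{$w$-quadruples}} \frac1{\tau_\delta\,\tau_{w\delta}}.
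\end{equation}
The function $T_w$ does not depend on the choice of $R^+$. The following
identity is responsible for the separation of the series.

\begin{thm} \label{identity}
If $R$ is a nonempty cuspidal root system, then $\sum_w T_w=0$, where $w$ runs
over the involutions of $W$.
\end{thm}

We prove it in Subsection \ref{identity-proof}, after computing two residues.

\subsection{Residues of $\Pi_R$ and $F_R$}

Let $\alpha$ be a simple root and $c=\pm1$. For a function $F$ on $\BB T$ with
at most a simple pole along $y_\alpha=c$, let $\Res_{\alpha,c}F$ be the
restriction of $\frac{y_\alpha-c}{2c}F$ to that hypersurface.

\begin{prop} \label{residues}
With $e_\alpha=e^R_\alpha$ we have
$$
\Res_{\alpha,-1}\Pi_R = \Pi_{R_\alpha}(\kappa^R_{s_\alpha}y)
\qquad \text{and} \qquad
\Res_{\alpha,e_\alpha}F_R = F_{R_\alpha}(y).
$$
\end{prop}

\pf
The positive roots other than $\alpha$ are distributed among the rank two
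systems $R'$ cut out by planes through $\alpha$. Let $\{\alpha,\delta\}$ be the
base of $R'$, and let $\beta$ be its positive root orthogonal to $\alpha$, if
there is one. With $y_\alpha=-1$ and $x=y_\delta$ we have:
\begin{center}
\begin{tabular}{l|c|c|c}
$R'$ & $\beta^\vee$ & $y_\beta$ & $y$ on the other positive coroots $\ne\alpha^\vee$ \\ \hline
$A_1 \times A_1$ & $\delta^\vee$ & $x$ & none \\
$A_2$ & none & none & $x,\ -x$ \\
$B_2$, $\alpha$ long & $\alpha^\vee+\delta^\vee$ & $-x$ & $x,\ x$ \\
$B_2$, $\alpha$ short & $\alpha^\vee+2\delta^\vee$ & $-x^2$ & $x,\ -x$ \\
$G_2$, $\alpha$ long & $3\alpha^\vee+2\delta^\vee$ & $-x^2$ & $x,\ -x,\ x,\ -x$ \\
$G_2$, $\alpha$ short & $\alpha^\vee+2\delta^\vee$ & $-x^2$ & $x,\ -x,\ x^3,\ -x^3$
\end{tabular}
\end{center}
The substitution $x \mapsto -x$ inverts $\frac{x-1}{x+1}$. So the factors from
the last column cancel, except in the third row, where they replace
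$\tau_\beta$ by its inverse. Since $\Res_{\alpha,-1}\tau_\alpha=1$, the first
formula follows from Lemma \ref{rank2}.

For the second formula, let $V_\alpha \subset V$ be the hyperplane fixed by
$s_\alpha$ and let $\Lambda' = \Lambda(R)/\BB Z\alpha^\vee$, a lattice in
$V_\alpha^*$. For a full-dimensional rational polyhedral cone
$C \subset V_\alpha$ with closed dual cone $C^*$, the series
$$
S(C;z) = \sum_{\gamma \in C^* \cap \Lambda'} z(-\gamma)
$$
sums to a rational function of $z \in \Hom(\Lambda',\BB C^\times)$. If $C$ is
subdivided into full-dimensional rational cones $C_i$, then
$S(C;z)=\sum_i S(C_i;z)$; see \cite{Br, BP}.

For a base $\Delta$, let $\xi_\Delta$ be the sign character of $\Lambda(R)$ with
$\xi_\Delta(\beta^\vee)=e^R_\beta$ for $\beta \in \Delta$. Then
$\xi_{w\Delta} = \xi_\Delta \circ w^{-1}$. Only the bases containing $\alpha$ or
$-\alpha$ contribute to the residue, and they come in pairs
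$\Delta, s_\alpha\Delta$ with $\alpha \in \Delta$. Let $C_\Delta$ be the wall in
$V_\alpha$ of the Weyl chamber of such a $\Delta$. The cone $C_\Delta^*$ is
generated by the basis $\Delta^\vee \setminus \{\alpha^\vee\}$ of $\Lambda'$. On
the hypersurface $y_\alpha=e_\alpha$, both $\xi_\Delta y$ and
$\xi_{s_\alpha\Delta}y$ descend to $\Lambda'$. The factors belonging to
$\pm\alpha$ have residues $\pm\frac12$, so
\begin{equation} \label{res-sum}
\Res_{\alpha,e_\alpha}F_R = \frac12 \sum_{\Delta \ni \alpha} \sgn\Delta \cdot
\bigl( S(C_\Delta;\xi_\Delta y) + S(C_\Delta;\xi_{s_\alpha\Delta}y) \bigr).
\end{equation}

The cones $C_\Delta$ subdivide the Weyl chambers of $R_\alpha$. Fix such a
chamber $C_0$, with base $\Delta_0$. We need three facts about the bases
$\Delta \ni \alpha$ with $C_\Delta \subset C_0$.
\begin{enumerate}
\item
{\em We have $\sgn\Delta = \sgn\Delta_0$.} The roots of $R^+$ that are negative
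for $\Delta$ are permuted by $s_\alpha$, and the fixed ones are those in
$R_\alpha$.
\item
{\em The unordered pair $\{\xi_\Delta,\xi_{s_\alpha\Delta}\}$ depends only on
$C_0$.} Suppose that $C_\Delta$ and $C_{\Delta'}$ are adjacent inside $C_0$,
across the wall of $\delta \in \Delta$. The system with base
$\{\alpha,\delta\}$ has no root orthogonal to $\alpha$, so it is of type $A_2$,
and $\Delta' = s_\alpha s_{\alpha+\delta}\Delta$. Since
$\xi_\Delta(\alpha^\vee+\delta^\vee) = e^R_\alpha e^R_\delta = 1$, the reflection
$s_{\alpha+\delta}$ fixes $\xi_\Delta$. Thus $\xi_{s_\alpha\Delta'}=\xi_\Delta$
and $\xi_{\Delta'}=\xi_{s_\alpha\Delta}$.
\item
{\em For $\beta \in \Delta_0$, both characters take the value
$e^{R_\alpha}_\beta$ at $\beta^\vee$.} They agree at $\beta^\vee$, so by the
second fact we may choose $\Delta$ so that $C_\Delta$ has a wall on the
hyperplane of $\beta$. Then $\Delta$ contains a base $\{\alpha,\delta\}$ of the
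system $R'$ in the span of $\alpha$ and $\beta$. By the second column of the
table and (\ref{e-list}), $\xi_\Delta(\beta^\vee)$ equals $-e^R_\beta$ in the
third row and $e^R_\beta$ otherwise. By Lemma \ref{rank2} and (\ref{kappa-e}),
this is $e^{R_\alpha}_\beta$.
\end{enumerate}
By the first two facts and additivity, the chamber $C_0$ contributes to
(\ref{res-sum}) the rational function
\begin{equation} \label{C0}
\sgn\Delta_0 \sum_{\gamma \in C_0^* \cap \Lambda'}
\frac{1+e_\alpha^{\alpha(\gamma)}}2\,(\xi_\Delta y)(-\gamma).
\end{equation}
The parity of $\alpha(\gamma)$ is well defined on $\Lambda'$. The projection
$\gamma \mapsto \gamma-\frac12\alpha(\gamma)\alpha^\vee$ embeds $\Lambda'$ into
$\tilde\Lambda(R_\alpha)$. It maps the even elements onto
$\Lambda(R) \cap \ker\alpha$, which is $\Lambda(R_\alpha)$ because a base of
$R_\alpha$ extends to a base of $R$. By the third fact, the even elements
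contribute to (\ref{C0}) exactly the term of $F_{R_\alpha}(y)$ indexed by
$\Delta_0$.

It remains to show that the odd elements contribute zero in total. This is
clear if $e_\alpha=-1$ or if there are no odd elements. Otherwise, let $\gamma_0$
be the unique odd element whose coordinates in $\Delta_0^\vee$ lie in $[0,1)$.
Up to sign, the total odd contribution is the alternating sum over
$W(R_\alpha)$ of
$$
y(-\gamma_0) \prod_{\beta \in \Delta_0}
\bigl( 1-e^{R_\alpha}_\beta y_\beta^{-1} \bigr)^{-1}.
$$
After extending $y$ to $\tilde\Lambda(R_\alpha)$, this sum factors over the
components of $R_\alpha$. By Lemma \ref{expansion}, it vanishes if $\gamma_0$
has a nonzero projection to a component on which $e^{R_\alpha} \equiv -1$. By
(\ref{e-list}), $\alpha$ is long and there are three cases for its component.
\begin{itemize}
\item
In type $C_n$, including $B_2$, the root $\alpha$ is even on all coroots, and
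there are no odd elements.
\item
In type $B_n$, $n \ge 3$, write $\alpha = {\bf e}_1-{\bf e}_2$. The root
${\bf e}_1+{\bf e}_2$ forms a component $A_1$ of $R_\alpha$, and its value at
$\gamma_0$ is odd.
\item
In type $F_4$ the roots orthogonal to $\alpha$ form a system $C_3$, on which
$e^{R_\alpha} \equiv -1$, and $\gamma_0$ is a nonzero coweight of this system.
\end{itemize}
In each case the odd contribution vanishes.
\qed

\subsection{Proof of Theorem \ref{identity}} \label{identity-proof}

\pf
Multiplying $\sum_w T_w$ by $\Pi_R$, we get
$$
\Sigma_R(y) = \sum_{w^2=1} (-1)^{q(R^w)}\,\eta_R(w)\,
F_{R^w}(\kappa^R_w y)\,\Pi_{R^{-w}}(y).
$$
This function is skew, because $\sum_w T_w$ is $W$-invariant. We show by
induction on the rank that $\Sigma_R=0$. In rank one,
$\Sigma_R = -F_R+\Pi_R = 0$ by Lemma \ref{expansion}.

Let the rank be at least two and let $\alpha$ be simple, so that $R_\alpha$ is
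nonempty and cuspidal. Each term of $\Sigma_R$ has at most a simple pole along
$y_\alpha=\pm1$, and has none unless $w\alpha=\pm\alpha$. For such $w$, the
reflection $s_\alpha$ permutes the $w$-quadruples not contained in $R_\alpha$
and preserves $\sgn(\delta)\sgn(w\delta)$. Among them, only the fixed ones affect
$\eta_R(w)$. Pairing with $\alpha^\vee$ shows that a fixed one satisfies
$w\delta=s_\alpha\delta$ if $w\alpha=-\alpha$, and $w\delta=-s_\alpha\delta$ if
$w\alpha=\alpha$. It contributes $+1$ in the first case and $-1$ in the second.

Consider first the terms with $w\alpha=-\alpha$, whose pole is at $y_\alpha=-1$.
Here $w=s_\alpha u$, where $u$ runs over the involutions of $W(R_\alpha)$. We
have
$$
R^w = R_\alpha^u, \qquad (R^{-w})_\alpha = R_\alpha^{-u}, \qquad
\eta_R(w) = \eta_{R_\alpha}(u), \qquad
\kappa^R_w = \kappa^{R_\alpha}_u\,\kappa^R_{s_\alpha},
$$
the last equality by (\ref{kappa-e}). By Lemma \ref{rank2},
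$\kappa^{R^{-w}}_{s_\alpha}$ is a restriction of $\kappa^R_{s_\alpha}$. So by
Proposition \ref{residues} the residues of these terms add up to
$\Sigma_{R_\alpha}(\kappa^R_{s_\alpha}y)$, which is zero by induction.

Consider next the terms with $w\alpha=\alpha$. By (\ref{kappa-e}) their pole is
at $y_\alpha=e^R_\alpha$. Now $w$ runs over the involutions of $W(R_\alpha)$,
$R^{-w}=R_\alpha^{-w}$, and the residue of $F_{R^w}(\kappa^R_wy)$ is
$F_{R_\alpha^w}(\kappa^R_wy)$. For $\beta \in R_\alpha^w$, equation
(\ref{kappa-e}) and Lemma \ref{rank2} give
$$
\kappa^R_w(\beta^\vee)\,\kappa^{R_\alpha}_w(\beta^\vee)
= \kappa^R_{s_\alpha}(\beta^\vee)\,\kappa^{R^w}_{s_\alpha}(\beta^\vee) = 1.
$$
To compare the signs, let $n$ be the number of $s_\alpha$-quadruples in $R$.
The involution $w$ permutes them, and a fixed one satisfies $w\delta=\delta$ or
$w\delta=-s_\alpha\delta$. If there are $n_1$ of the first kind and $n_2$ of the
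second, then
$$
n \equiv n_1+n_2 \pmod 2, \qquad q(R^w) = q(R_\alpha^w)+1+n_1, \qquad
\eta_R(w) = (-1)^{n_2}\eta_{R_\alpha}(w).
$$
Hence the residues of these terms add up to $(-1)^{n+1}\Sigma_{R_\alpha}(y)$,
which is again zero.

So $\Sigma_R$ has no pole along $y_\alpha=\pm1$ for simple $\alpha$. Being skew,
it is regular on $\BB T$. On a curve (\ref{curve}) it is bounded near both ends,
and each factor $F$ or $\Pi$ tends to $1$ as $t \to \infty$. Therefore
$\Sigma_R$ is constant, and a skew constant is zero.
\qed

\section{The Discrete Series Projector}

\subsection{Regularized Cauchy Integrals}

For $m=(m_1,\dots,m_r) \in \BB Z^r$ and
$\phi \in {\cal C}_c^\infty((\BB R^\times)^r)$ define
$$
I_m[\phi] = \lim_{\epsilon \to 0^+} \frac1{(2\pi i)^r} \int_{(\BB R^\times)^r}
\phi(s) \prod_{j=1}^r \frac{(\sgn s_j)^{m_j-1}\,ds_j}{s_j-1-i\epsilon}.
$$
This is a tensor product of distributions in one variable, so it can be
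evaluated in stages. Let $\Delta=\{\beta_1,\dots,\beta_r\}$ be linearly
independent real roots of a Cartan subgroup $J$. The map
$s \mapsto \beta_1^\vee(s_1)\cdots\beta_r^\vee(s_r)$ is proper, and for
$\phi \in {\cal C}_c^\infty(L_J)$ we write $I_{\Delta,m}[\phi]$ for $I_m$ of the
pullback of $\phi$. If $\Delta$ is empty, this means $\phi(1)$.

\begin{lem} \label{Cauchy}
Suppose that $\phi \in {\cal C}_c^\infty((\BB R^\times)^r)$ is a superposition
$\phi(s) = \int \prod_j \chi_j(s_j)\,dM$ of unitary characters, where
$\chi_j(s)=s^{i\nu_j}$ for $s>0$ and $M$ is a complex measure with
$\int \prod_j (1+|\nu_j|^{-1})\,d|M| < \infty$. Then
$$
I_m[\phi] = \int \prod_{j=1}^r
\frac1{1+(-1)^{m_j-1}\chi_j(-1)\,e^{-\pi\nu_j}}\,dM.
$$
\end{lem}

\pf
Absorbing the signs into the characters, we may assume that all $m_j=1$. Put
$\zeta=1+i\epsilon$ and $z=i\nu-b$ with $0<b<1$. Applying
$\int_0^\infty s^z(s+a)^{-1}ds = -\pi a^z/\sin\pi z$ on both half-lines, we get
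$$
\frac1{2\pi i}\int_{\BB R} \frac{\chi(s)\,|s|^{-b}}{s-\zeta}\,ds
= \frac{\zeta^z}{1+\chi(-1)e^{i\pi z}}.
$$
The integral converges absolutely, uniformly in $\nu$. The right side is
bounded in absolute value by
$$
\frac{\max(1,e^{-\pi\nu})}{|1-e^{-\pi\nu}|} \le 1+\frac1{\pi|\nu|}.
$$
Insert $\prod_j|s_j|^{-b}$ into the integral defining $I_m[\phi]$ and apply
Fubini's theorem. Then let $b \to 0^+$ and $\epsilon \to 0^+$, in this order,
using dominated convergence.
\qed

\subsection{The Formula for the Projector}

Suppose that $G$ is cuspidal, and write $E_{discr}$, $\P_{discr}$ for $E_H$,
$\P_H$ when $L_H=G$. For each Cartan subgroup $J$ choose a parabolic subgroup
$Q$ with Levi factor $L_J$. The real roots in its nilradical form a positive
system of $R_J$. Let $\Delta=\{\beta_j\}$ be its base, and let
$m_j = \frac14\sum_\delta|\delta(\beta_j^\vee)|$, the sum being over all roots
of $G$.

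\begin{thm} \label{discrete}
For $f \in {\cal C}_c^\infty(G)$,
$$
E_{discr}(f) = \sum_J (-1)^{q(R_J)}\,\frac{|W(R_J)|}{|W(G,L_J)|}\,
I_{\Delta,m}[{\cal R}_Qf],
$$
where $J$ runs over the conjugacy classes of Cartan subgroups of $G$.
\end{thm}

\pf
By Lemma \ref{involutions} with $L=G$, every system $R_H$ is cuspidal, and it is
empty exactly when $L_H=G$.

Fix $J$, put $L=L_J$, and expand ${\cal R}_Qf$ on the center of $L$ by
Proposition \ref{Pl}. Consider the term of a Cartan subgroup $H \subset L$. Put
$R=R_H$ and $y=y^\sigma$, and let $w$ be the involution corresponding to $L$,
so that $R_J=R^w$. The polynomial $p_Q(\lambda_\sigma)$ is divisible by
$\prod_j \nu(\beta_j^\vee)$. Together with the convergence statement of Theorem
\ref{Plancherel} for $L$, this shows that Lemma \ref{Cauchy} applies.

Splitting the sum that defines $m_j$ into real and complex roots of $H$, we find
$(-1)^{m_j} = e^R_{\beta_j}\kappa_H(\beta_j^\vee)$. Hence the factor produced by
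Lemma \ref{Cauchy} is
$$
\prod_{\beta \in \Delta} \frac1{1-e^R_\beta\,y_\beta^{-1}}.
$$
By (\ref{kappa-e}), its alternating sum over $W(R^w)$ is $F_{R^w}(\kappa^R_wy)$,
where $R^w$ is ordered by $\Delta$. The roots $\delta$ and $w\delta$ agree on
$\fa_L$, so both or neither lie in the nilradical of $Q$. Lemma \ref{ratio}
therefore gives
$$
p_Q(\lambda_\sigma)\,\mu^L(\sigma) = \frac{\mu^G(\sigma)}{\Pi_{R^w}(y)}
\prod_{\text{$w$-quadruples}} \frac1{\tau_\delta\,\tau_{w\delta}}.
$$
This expression is skew under $W(R^w)$, while $\hat f(\pi_\sigma)\,d\sigma$ is
invariant. Averaging over $W(R^w)$ and comparing with (\ref{T}), we obtain
$$
(-1)^{q(R_J)}|W(R_J)|\,I_{\Delta,m}[{\cal R}_Qf]
= \sum_{H \subset L} \frac{a(L,L_H)}{|W(L,L_H)|},
$$
where $H$ is taken up to $L$-conjugacy and
$$
a(L,L_H) = \int_{X_H} \hat f(\pi_\sigma)\,T_w(y^\sigma)\,\mu^G(\sigma)\,d\sigma.
$$
These integrals converge absolutely and depend only on the $G$-conjugacy class
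of the pair $(L,L_H)$.

Now divide by $|W(G,L)|$ and sum over $J$. A conjugacy class of pairs $(L,M)$ of
cuspidal Levi subgroups with $M \subset L$ receives the total weight
$|(N_G(L) \cap N_G(M))/M|^{-1}$. It receives the same weight if we sum over the
classes of $M$ with weight $|W(G,M)|^{-1}$ and then over all cuspidal
$L \supset M$. By Lemma \ref{involutions}, the right side of the theorem equals
$$
\sum_H \frac1{|W(G,L_H)|} \int_{X_H} \hat f(\pi_\sigma)
\biggl( \sum_{w \in W(R_H),\ w^2=1} T_w(y^\sigma) \biggr) \mu^G(\sigma)\,d\sigma.
$$
The inner sum is $1$ if $R_H$ is empty. Otherwise it vanishes almost everywhere
by Theorem \ref{identity}.
\qed

\section{Separation of the Series for a Real Reductive Group}

\subsection{The Projectors onto All Series}

Now $G$ is arbitrary. Fix a Cartan subgroup $H$ and a parabolic subgroup $P$
with Levi factor $L_H$. To each Cartan subgroup $J$ of $L_H$ we attach:
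\begin{itemize}
\item
a parabolic subgroup $Q \subset P$ of $G$ with Levi factor $L_J$, chosen
arbitrarily;
\item
the system $R_{J,H}$ of real roots of $J$ in $L_H$;
\item
the base $\beta_1,\dots,\beta_r$ determined by $Q$ of the orthogonal sum
$R_H \sqcup R_{J,H}$, which is a subsystem of $R_J$ by Lemma \ref{involutions};
\item
the integers $m_j = \frac14\sum|\delta(\beta_j^\vee)|$, where $\delta$ runs over
the roots of $J$ in $G$ that vanish on $\fa_H \cap \ker\beta_j$;
\item
the coefficient
$$
c(H,J) = (-1)^{q(R_{J,H})}\,
\frac{|W(R_H)| \cdot |W(R_{J,H})|}{|W(G,L_H)| \cdot |W(L_H,L_J)|}.
$$
\end{itemize}

\begin{thm} \label{main}
Let $G$ be the group of real points of a connected reductive group and $H$ a
Cartan subgroup. The orthogonal projector of $L^2(G)$ onto the $H$-series is
given on $f \in {\cal C}_c^\infty(G)$ by
$$
(\P_Hf)(x) = \sum_J \frac{c(H,J)}{(2\pi i)^r} \lim_{\epsilon \to 0^+}
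\int_{(\BB R^\times)^r} ({\cal R}_Qf_x) \Bigl( \prod_{j=1}^r \beta_j^\vee(s_j) \Bigr)
\prod_{j=1}^r \frac{(\sgn s_j)^{m_j-1}\,ds_j}{s_j-1-i\epsilon},
$$
where $J$ runs over the $L_H$-conjugacy classes of Cartan subgroups of $L_H$.
\end{thm}

The formula involves $f_x$ only near elements $kank^{-1}$, where $a$ lies in a
split torus normalizing the unipotent radical that contains $n$. This gives a
localization property, comparable to the one observed in \cite{FL} for the
operator $\operatorname{Pl}$.

\begin{cor}
Every distribution $E_H$ is supported on the set of elements of $G$ that have
only real eigenvalues in all algebraic representations. In particular, $E_H$
vanishes near the regular elements of any Cartan subgroup that has a non-real
root.
\end{cor}

\pf
The set in question is closed and contains the elements $kank^{-1}$, since $an$
lies in a split solvable group. More precisely, the semisimple part of $an$ is
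conjugate to $a$. If it is regular, then its connected centralizer is a torus,
so $L_J=J$ and $J$ has no imaginary roots. For a complex root $\delta$ we only
know that $\delta(a)$ is real, so the second statement is to be read for the
regular elements at which some root takes a non-real value. These are dense in
such a Cartan subgroup and lie outside the set above.
\qed

\subsection{Proof of Theorem \ref{main}}

\pf
It suffices to take $x=1$. Put $L=L_H$, let $\Delta_H$ be the base of $R_H$
determined by $P$, and let
$$
\psi = \P_{discr}\,{\cal R}_Pf,
$$
where the projector is that of the cuspidal group $L$. For $a$ central in $L$,
\begin{equation} \label{psi}
\psi(a) = \int_{X_H} \hat f(\pi_\sigma)\,p_P(\lambda_\sigma)\,
\omega_\sigma(a)\,d\sigma.
\end{equation}
On the other hand, Theorem \ref{discrete} for $L$ and (\ref{transitive}) give
\begin{equation} \label{psi-2}
\psi(a) = \sum_J (-1)^{q(R_{J,H})}\,\frac{|W(R_{J,H})|}{|W(L,L_J)|}\,
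I_{\Delta_{J,H},m}\bigl[ ({\cal R}_Qf)_a \bigr],
\end{equation}
where $\Delta_{J,H}$ is the base of $R_{J,H}$. The integers $m_j$ here are those
of Theorem \ref{main}, since for $\beta_j \in R_{J,H}$ the roots vanishing on
$\fa_H \cap \ker\beta_j = \fa_H$ are the roots of $L$.

Take $a = \prod_{\beta_j \in \Delta_H}\beta_j^\vee(s_j)$. By (\ref{psi-2}),
$\psi(a)$ is smooth and compactly supported in these variables. For
$\beta_j \in \Delta_H$ we have $m_j=\rho_{\beta_j}$, and $p_P(\lambda_\sigma)$ is
divisible by the product of the $\nu(\beta_j^\vee)$. Lemmas \ref{Cauchy} and
\ref{kappa-H}, applied to (\ref{psi}), yield
$$
I_{\Delta_H,m}[\psi] = \int_{X_H} \hat f(\pi_\sigma)\,p_P(\lambda_\sigma)
\prod_{\beta \in \Delta_H}\frac1{1+y_\beta^{-1}}\,d\sigma.
$$
By Lemma \ref{ratio}, $p_P(\lambda_\sigma) = \mu^G(\sigma)/\Pi_{R_H}(y)$, which
is skew under $W(R_H)$. Averaging over this group and using Lemma
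\ref{expansion} with $\gamma=0$, we get
\begin{equation} \label{last}
|W(R_H)|\,I_{\Delta_H,m}[\psi]
= \int_{X_H} \hat f(\pi_\sigma)\,\mu^G(\sigma)\,d\sigma = |W(G,L)|\,E_H(f).
\end{equation}
Substituting (\ref{psi-2}) into (\ref{last}) proves the theorem.
\qed

\subsection{Examples} \label{examples}

If $G$ is split, $H$ is split and $B \supset H$ is a Borel subgroup, there is a
single term, with $c(H,H)=1$ and all $m_j=1$:
$$
E_H(f) = \frac1{(2\pi i)^r}\int_{(\BB R^\times)^r}
\frac{({\cal R}_Bf)\bigl(\beta_1^\vee(s_1)\cdots\beta_r^\vee(s_r)\bigr)}
{(s_1-1-i0)\cdots(s_r-1-i0)}\,ds_1 \cdots ds_r.
$$

Let $G=SL(2,\BB R)$ and $\langle X,Y\rangle=\tr(XY)$, and write $s$ for
$\operatorname{diag}(s,s^{-1})$. Then $z_B=\frac{s}{2\pi i}\frac d{ds}$, and
integration by parts gives
$$
E_H(f) = -\frac1{4\pi^2}\int_{\BB R^\times}\frac{f^B(s)\,ds}{(s-1-i0)^2}.
$$
The kernel (\ref{FL-kernel}) is $\frac2{\pi i}$ times the delta function of
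$\det(X-W)$, and $\det(X-s\cdot 1) = 1+s^2-s\tr X$. The Haar measure used in
\cite{FL} is $2^{-3/2}dg$. Weyl's integration formula now shows that
$$
(\operatorname{Pl}f)(sW) = \frac{(f_W)^B(s)}{\pi i\,|s|},
\qquad W \in SL(2,\BB R), \quad s \ne 0,\pm1,
$$
where $sW$ is a scalar multiple of $W$. This proves (\ref{intro-SL2}). It also
shows that the formula of \cite{FL} for the Plancherel density is the case
$G=SL(2,\BB R)$ of Proposition \ref{Pl}.

Let $G=U(p,q)$, $\dim\fa_H=k$ and $\dim\fa_J=r$. The systems $R_H$ and
$R_{J,H}$ consist of $k$ and $r-k$ copies of $A_1$, and
$$
c(H,J) = \frac{(-1)^{r-k}}{k!\,(r-k)!}.
$$
The same factorials appear in Neretin's formula \cite[Theorem 1]{N1}. For these
groups Theorem \ref{identity} reduces to its rank one case.

Let $G=Sp(4,\BB R)$, and let $Q_s$, $Q_l$ be the maximal parabolic subgroups
whose real roots are short and long respectively. Omitting the bases from the
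notation and listing the short root first, we have
$$
E_{discr}(f) = f(1) - I_{3}[{\cal R}_{Q_s}f] - I_{2}[{\cal R}_{Q_l}f]
- I_{(3,2)}[{\cal R}_Bf].
$$
The last term differs from the projector onto the most continuous series by the
factor $\sgn s_2$ in its kernel.

\subsection{Separation within a Series}

In this subsection we combine Theorem \ref{discrete} with Harish-Chandra's
theory of cusp forms \cite{HC1, HC2}. We keep $H$, $L=L_H$, $P$, $\Delta_H$ and
$\psi=\P_{discr}{\cal R}_Pf$ from the proof of Theorem \ref{main}. Theorem
\ref{discrete} gives $\psi$ explicitly at every point of $L$.

Let $\Psi$ be a positive system of imaginary roots of $H$, with simple roots
$\alpha_1,\dots,\alpha_n$, half-sum $\rho_\Psi$ and $d$ noncompact roots. Put
$D_\Psi(h)=\prod_{\alpha \in \Psi}(1-\alpha(h)^{-1})$. Each unitary character
$\chi$ of $H$ with all $d\chi(\alpha_k^\vee) \ge 0$ determines a representation
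$\sigma(\Psi,\chi) \in X_H$, whose character at a regular $h \in H$ is
$$
(-1)^d \sum_{w \in N_L(H)/H} \frac{\chi(wh)}{D_\Psi(wh)}.
$$
Every element of $X_H$ arises from a pair $(\Psi,\chi)$, unique up to $N_L(H)$.
On the set $X_\Psi$ of representations with a given $\Psi$ we have
$$
d\sigma = \varpi(\chi)\,dm(\chi), \qquad
\varpi(\chi) = \prod_{\alpha \in \Psi}
\frac{\langle d\chi+\rho_\Psi,\alpha\rangle}{2\pi},
$$
where $dm$ is the Haar measure dual to that of $H$. Let $W_\Psi$ be the
stabilizer of $X_\Psi$ in $W(G,L)$. The projector onto the part of $L^2(G)$
induced from $X_\Psi$ sends $f$ to $x \mapsto E_{H,\Psi}(f_x)$, where
$$
E_{H,\Psi}(f) = \frac1{|W_\Psi|}\int_{X_\Psi}
\hat f(\pi_\sigma)\,\mu^G(\sigma)\,d\sigma.
$$
Let $\partial_\Psi$ be the invariant differential operator on $H$ that
multiplies $\chi$ by $\varpi(\chi)$, and put
\begin{align*}
{\cal O}(h) &= D_\Psi(h)\int_{L/H}\psi(lhl^{-1})\,dl, \\
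\psi_\Psi(h) &= \lim_{\epsilon \to 0^+}\frac{(-1)^d}{(2\pi i)^n}
\oint_{|z_1|=\dots=|z_n|=1} (\partial_\Psi{\cal O})
\Bigl( h\prod_{k=1}^n\alpha_k^\vee(z_k) \Bigr)
\prod_{k=1}^n\frac{dz_k}{z_k-1+\epsilon}.
\end{align*}

\begin{thm} \label{chambers}
For $f \in {\cal C}_c^\infty(G)$ and $m_j=\rho_{\beta_j}$,
$$
E_{H,\Psi}(f) = \frac{|W(R_H)|}{|W_\Psi|}\,I_{\Delta_H,m}[\psi_\Psi].
$$
\end{thm}

\pf
The function $\psi$ is a cusp form in the Schwartz space of $L$. By
\cite{HC1, HC2}, its regular orbital integrals vanish on the Cartan subgroups
not conjugate to $H$, and ${\cal O}$ extends smoothly to $H$. By Theorem
\ref{discrete} the kernel of $\P_{discr}$ is supported in the derived group of
$L$, so ${\cal O}$ has compact support. Weyl's integration formula gives, for
$\sigma=\sigma(\Psi,\chi)$,
$$
\hat f(\pi_\sigma)\,p_P(\lambda_\sigma) = \hat\psi(\sigma)
= (-1)^d\int_H{\cal O}(h)\,\chi(h)^{-1}\,dh.
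$$
The integrals over the circles retain exactly those characters in the Fourier
expansion of $\partial_\Psi{\cal O}$ for which all $d\chi(\alpha_k^\vee)\ge0$.
Thus $\psi_\Psi \in {\cal C}_c^\infty(H)$, and on the center of $L$ it is given
by (\ref{psi}) with $X_H$ replaced by $X_\Psi$. The group $W(R_H)$ fixes every
imaginary root and so preserves $X_\Psi$. The derivation of the first equality
in (\ref{last}) therefore applies with $X_\Psi$ in place of $X_H$.
\qed

For $G=SL(2,\BB R)$ and $H$ compact, the two choices of $\Psi$ give the
projectors onto the holomorphic and the antiholomorphic discrete series.

\begin{thebibliography}{GKM}
\bibitem[A]{A} J.~Arthur, {\em Intertwining operators and residues I. Weighted
characters}, J. Funct. Anal. {\bf 84} (1989), 19--84.
\bibitem[BP]{BP} A.~Barvinok, J.~Pommersheim, {\em An algorithmic theory of
lattice points in polyhedra}, in: New Perspectives in Algebraic Combinatorics,
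MSRI Publ. {\bf 38}, 1999.
\bibitem[Br]{Br} M.~Brion, {\em Points entiers dans les poly\`edres convexes},
Ann. Sci. \'Ecole Norm. Sup. {\bf 21} (1988).
\bibitem[DV]{DV} M.~Duflo, M.~Vergne, {\em La formule de Plancherel des groupes
de Lie semi-simples r\'eels}, Adv. Stud. Pure Math. {\bf 14} (1988).
\bibitem[EMR]{EMR} R.~Ehrenborg, S.~Morel, M.~Readdy, {\em A generalization of
combinatorial identities for stable discrete series constants}, arXiv:1912.00506.
\bibitem[FL]{FL} I.~Frenkel, M.~Libine, {\em Split quaternionic analysis and
separation of the series for $SL(2,\BB R)$ and $SL(2,\BB C)/SL(2,\BB R)$},
Adv. Math. {\bf 228} (2011), 678--763.
\bibitem[GG]{GG} I.~M.~Gelfand, S.~G.~Gindikin, {\em Complex manifolds whose
skeletons are semisimple real Lie groups, and analytic discrete series of
representations}, Funct. Anal. Appl. {\bf 11} (1977).
\bibitem[Gi]{Gi} S.~Gindikin, {\em Conformal analysis on hyperboloids},
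J. Geom. Phys. {\bf 10} (1993).
\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz, R.~MacPherson, {\em Discrete series
characters and the Lefschetz formula for Hecke operators}, Duke Math. J.
{\bf 89} (1997).
\bibitem[HC1]{HC1} Harish-Chandra, {\em Discrete series for semisimple Lie
groups II}, Acta Math. {\bf 116} (1966).
\bibitem[HC2]{HC2} Harish-Chandra, {\em Harmonic analysis on real reductive
groups I}, J. Funct. Anal. {\bf 19} (1975).
\bibitem[HC3]{HC3} Harish-Chandra, {\em Harmonic analysis on real reductive
groups III}, Ann. of Math. {\bf 104} (1976).
\bibitem[He]{He} R.~Herb, {\em Fourier inversion and the Plancherel theorem for
semisimple real Lie groups}, Amer. J. Math. {\bf 104} (1982).
\bibitem[HW]{HW} R.~Herb, J.~Wolf, {\em The Plancherel theorem for general
semisimple groups}, Compositio Math. {\bf 57} (1986), 271--355.
\bibitem[K1]{K1} A.~Knapp, {\em Representation Theory of Semisimple Groups},
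Princeton University Press, 1986.
\bibitem[K2]{K2} A.~Knapp, {\em Lie Groups Beyond an Introduction}, 2nd ed.,
Birkh\"auser, 2002.
\bibitem[Ma]{Ma} I.~G.~Macdonald, {\em The Poincar\'e series of a Coxeter
group}, Math. Ann. {\bf 199} (1972).
\bibitem[Mo]{Mo} V.~F.~Molchanov, {\em Separation of series for hyperboloids},
Funct. Anal. Appl. {\bf 31} (1997).
\bibitem[N1]{N1} Yu.~Neretin, {\em Projectors separating spectra for $L^2$ on
pseudounitary groups $U(p,q)$}, arXiv:1703.08814.
\bibitem[N2]{N2} Yu.~Neretin, {\em Projectors separating spectra for $L^2$ on
symmetric spaces $GL(n,\BB C)/GL(n,\BB R)$}, arXiv:1704.00049.
\bibitem[N3]{N3} Yu.~Neretin, {\em After Plancherel formula}, arXiv:1801.08780.
\bibitem[Ol]{Ol} G.~I.~Ol'shanskii, {\em Invariant cones in Lie algebras, Lie
semigroups, and the holomorphic discrete series}, Funct. Anal. Appl. {\bf 15}
(1981).
\end{thebibliography}

\end{document}
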